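\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fK}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Countable homogeneous Steiner systems encoding arbitrary homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horsley and Webb asked whether the countably infinite homogeneous locally finite Steiner triple systems can be classified. We show that such a classification would contain a classification of all countable homogeneous relational structures. Every such structure $M$ is interpretable in one of these systems, and $\Aut(M)$ is the quotient of the automorphism group of the system by its least nontrivial closed normal subgroup. We also construct homogeneous locally finite systems whose full automorphism group is countable: it can be the free group $F_2$, or $H*F_2$ for any countable torsion-free group $H$. Both results hold for Steiner systems of every strength $t\geq2$ and block size $k>t$. They rest on an embedding theorem which completes any finite partial Steiner system so that the new proper subsystems have order bounded in terms of $t$ and $k$ alone.
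\end{abstract}

\section{Introduction}

Throughout, $t$ and $k$ are fixed integers with $2\leq t<k$. A \emph{partial Steiner system} is a set of \emph{points} with a family of $k$-subsets, called \emph{blocks}, such that each $t$-set of points lies in at most one block. It is a \emph{Steiner system} if each $t$-set lies in exactly one block. We shorten these terms to \emph{partial system} and \emph{system}, and use the same letter for a partial system and its point set. Steiner triple systems are the case $(t,k)=(2,3)$. The \emph{order} of a partial system is its number of points. An integer $v\geq t$ is \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\leq i<t$.

An \emph{embedding} of one partial system in another is an injection that takes blocks to blocks. A \emph{subsystem} of a partial system is a set $W$ of points such that each $t$-subset of $W$ lies in a block contained in $W$. A system is \emph{locally finite} if each finite set of points lies in a finite subsystem. A locally finite system is \emph{homogeneous} if each isomorphism between finite subsystems extends to an automorphism.

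By Fra\"{\i}ss\'e's theorem, countable homogeneous locally finite systems correspond to amalgamation classes of finite systems. Horsley and Webb~\cite{HW} used this to construct $2^{\aleph_0}$ countably infinite homogeneous locally finite Steiner triple systems, where previously three had been known. They ended by asking whether all such systems can be classified. Uncountability does not rule this out, as Cherlin's classification of the homogeneous directed graphs shows~\cite{Cherlin}. We answer the question negatively, in the sense that the problem contains the classification problem for homogeneous structures in every relational language.

To treat all languages together, define a \emph{coloured structure} to be a set in which each nonempty finite tuple of distinct elements is assigned a \emph{colour} in $\N$. It is \emph{homogeneous} if each colour-preserving bijection between finite subsets extends to an automorphism. Numbering quantifier-free types turns any countable homogeneous relational structure into a homogeneous coloured structure. Numbering orbits shows that every closed subgroup of $\Sym(\N)$ is the automorphism group of one. For first-order purposes, a coloured structure has one sort for each colour of element and one relation for each isomorphism type of tuple.

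\begin{theorem}\label{T:universal}
To each countable homogeneous coloured structure $M$ one can assign a countably infinite homogeneous locally finite Steiner system $S(M)$ so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S(M)\cong S(M')$ if and only if $M\cong M'$, and $S(M)$ embeds in $S(M')$ if and only if $M$ embeds in $M'$.
\item $M$ is first-order interpretable in $S(M)$, without parameters and by formulas that do not depend on $M$.
\item The interpretation induces a continuous open surjection $\Aut(S(M))\to\Aut(M)$ whose kernel is the least nontrivial closed normal subgroup of $\Aut(S(M))$.
\end{enumerate}
\end{theorem}

The systems in Theorem~\ref{T:universal}, like those in~\cite{HW}, have $2^{\aleph_0}$ automorphisms. Our second result gives examples of a very different kind, in which the whole automorphism group is prescribed. Here $F_2$ is the free group of rank two.

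\begin{theorem}\label{T:discrete}
For every countable torsion-free group $H$ there is a countably infinite homogeneous locally finite Steiner system whose automorphism group is discrete and isomorphic to the free product $H*F_2$. In particular, every countable nonabelian free group is the automorphism group of such a system.
\end{theorem}

This gives a second precise sense in which classification fails.

\begin{corollary}\label{C:borel}
Isomorphism of countable graphs is Borel reducible to the relation $\Aut(S)\cong\Aut(S')$ on countably infinite homogeneous locally finite Steiner systems. This holds for both abstract and topological isomorphism of groups. In particular, neither relation is Borel.
\end{corollary}

Both constructions need to complete a finite partial system while controlling its subsystems. For triple systems, Horsley and Webb~\cite{HW} did this with no new proper subsystems of order greater than~$3$. We prove the following for all parameters.

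\begin{theorem}\label{T:embed}
There is an integer $s=s(t,k)$ with the following property. For every finite partial Steiner system $U$ and every sufficiently large admissible $v$, there is an embedding of $U$ in a Steiner system of order $v$ in which each proper subsystem of order greater than $s$ is a subsystem of $U$.
\end{theorem}

Section~\ref{S:background} discusses earlier work and fixes terminology. In Section~\ref{S:completions} we state a key lemma, Lemma~\ref{L:key}, and deduce Theorem~\ref{T:embed} and a variant of it. Theorem~\ref{T:universal} is proved in Section~\ref{S:universal}. After preliminaries in Section~\ref{S:stages}, we prove Theorem~\ref{T:discrete} and Corollary~\ref{C:borel} in Section~\ref{S:discrete}. Lemma~\ref{L:key} is proved in Section~\ref{S:key}.

\section{Classification and homogeneous Steiner systems}\label{S:background}

The \emph{age} of a system is the class of systems isomorphic to its finite subsystems. Fra\"{\i}ss\'e's theorem and its usual proof~\cite[Section~7.1]{Hodges} apply to systems, possibly carrying extra relations, with subsystems as the substructures. Suppose that a nonempty class of such finite structures has countably many isomorphism types, is closed under isomorphism and substructures, and has the amalgamation property, including over the empty set. Then it is the age of a countable homogeneous locally finite structure, its \emph{limit}. We use three standard facts. Any isomorphism between finite substructures of two limits of the same class extends to an isomorphism of the limits. If $B\subseteq C$ are in the class, then any embedding of $B$ in the limit extends to $C$. One limit embeds in another exactly when its age is contained in the age of the other.

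In particular, the age is a complete isomorphism invariant. A classification of homogeneous structures, such as those for graphs~\cite{LW} and directed graphs~\cite{Cherlin}, is a description of the ages that occur. Theorem~\ref{T:universal} concerns this problem. Ma and Song~\cite{MS} recently showed that isomorphism of arbitrary countable Steiner triple systems is Borel complete, by a construction that preserves automorphism groups. Their systems come from free completion and are not locally finite. Since the age is a complete invariant, their theorem cannot hold for isomorphism of our systems, which is why Corollary~\ref{C:borel} is stated for the groups. For the model theory of other infinite Steiner systems see~\cite{BP,BC}.

Several of our methods have precedents. Amalgamating by completions that create no new subsystems is the idea of~\cite{HW}, and finite triple systems without nontrivial proper subsystems go back to Doyen~\cite{Doyen}. Controlling automorphisms through distinguished subsystems is a familiar device; see Mendelsohn~\cite{Mendelsohn}. Producing a prescribed quotient of an automorphism group by generically labelling tuples goes back to an example of Cherlin and Hrushovski and to Evans and Hewitt~\cite{EH}. Our additional task is to make the labels recoverable from the blocks alone. Our treatment of normal subgroups is related to that in~\cite{MT}. Actions of free groups and free products have often been built from partial maps, for example in~\cite{McD,TZ}, and Evans~\cite{Evans} constructed infinite Steiner systems with prescribed transitivity properties. The difficulty in Theorem~\ref{T:discrete} is to make the system locally finite while creating no further automorphisms.

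A set $Y$ of points in a partial system is \emph{closed} if it contains every block that it meets in at least $t$ points. We regard $Y$ as a partial system with the blocks that it contains. Subsystems are closed, and these include all blocks and all sets of fewer than $t$ points. Intersections of closed sets are closed, and a closed subset of a subsystem is a subsystem. We will often use the following observation.
\begin{equation}\label{E:pairs}
\text{In a subsystem of order at least $t$, any two points lie in a common block.}
\end{equation}
A system is \emph{rigid} if its only automorphism is the identity.

\section{Completions obtained from Lemma~\ref{L:key}}\label{S:completions}

All of our finite systems come from the following lemma.

\begin{lemma}\label{L:key}
There is an integer $s=s(t,k)\geq k$ such that, for each $u\geq0$, the following holds for all sufficiently large admissible $v$. Let $V$ be a partial system of order $v$ and let $U$ be a set of $u$ of its points. Suppose that each point of $V$ lies in at most $k$ blocks that are not contained in $U$. Then blocks can be added to $V$ to form a system $D$ of order $v$ such that every block of $D$ contained in $U$ is a block of $V$, and every proper subsystem of $D$ of order greater than $s$ is contained in $U$.
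\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:embed} from Lemma~\ref{L:key}]
Apply the lemma to the partial system formed from $U$ by adding $v-|U|$ points and no blocks. A subsystem of $D$ contained in $U$ uses only blocks of $U$, and so is a subsystem of $U$.
\end{proof}

Fix $s$ as in Lemma~\ref{L:key}. Call a finite system \emph{minor} if all its proper subsystems have order at most $s$, and \emph{major} otherwise. Subsystems of minor systems are minor. Let $\Omega$ be the set of integers greater than $s$ that are orders of minor systems. This set is infinite, by Theorem~\ref{T:embed} with $U$ empty. For a major system $D$, let $\nu(D)$ be the largest order of a proper subsystem of $D$.

\begin{lemma}\label{L:rigid}
Let $P$ be an infinite subset of $\Omega$. Every finite partial system $U$ is contained in a rigid major system $D$ with $\nu(D)\in P$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
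\item the blocks of $D$ contained in $U$ are exactly the blocks of $U$; and
\item each proper subsystem of $D$ has order at most $s$, or is a subsystem of $U$, or is a minor system that is disjoint from $U$ and has order in $P$.
\end{enumerate}
\end{lemma}

We call such a system $D$ a \emph{$P$-completion} of $U$.

\begin{proof}
Let $r=2^{k-1}-1$. Take minor systems $E_1,E_1',\ldots,E_r,E_r'$ whose orders are distinct elements of $P$ greater than $|U|$. Arrange that $E_i\cap E_i'$ is a single point $p_i$, and that otherwise these systems are disjoint from each other and from $U$. Let $U^+$ be their union with $U$. Add points $p_{r+1},\ldots,p_N$ so that the total order is large and admissible, and add the blocks
\begin{equation}\label{E:chain}
\{p_{j+1},p_{j+2},p_{j+4},\ldots,p_{j+2^{k-1}}\}\qquad(0\leq j\leq N-2^{k-1}).
\end{equation}
Each of these meets every other block in at most one point, so we have a partial system. None of them is contained in $U^+$, and each point lies in at most $k$ of them. Apply Lemma~\ref{L:key}, with $U^+$ in the role of $U$, to obtain $D$. Then (a) holds.

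A proper subsystem of $D$ of order greater than $s$ is a subsystem of $U^+$. By~\eqref{E:pairs} it lies in $U$ or in one of the $2r$ minor systems, and in the latter case it equals that system. This proves (b), and shows that $D$ is major with $\nu(D)\in P$.

Each $E_i$ and $E_i'$ is the only subsystem of its order, so any automorphism of $D$ fixes $p_1,\ldots,p_r$. If it fixes the first $k-1\geq t$ points of a block in~\eqref{E:chain}, then it preserves that block and fixes its last point. Hence it fixes $p_1,\ldots,p_N$. Now suppose it moves a point $x$ to a point $y\neq x$; both lie in $U^+$. A block containing $x$ and at least $t$ fixed points is preserved, so it contains $y$. Choose a set $R$ of $t-2$ of the points $p_i$. The blocks containing $R\cup\{x\}$ are disjoint outside this set, so at most $|U^+|$ of them contain another point of $U^+$. As $N$ is large, one of them meets $U^+$ only in $x$. It has $k-1\geq t$ fixed points and does not contain $y$, a contradiction. So $D$ is rigid.
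\end{proof}

\section{Proof of Theorem~\ref{T:universal}}\label{S:universal}

Partition $\Omega$ into infinite sets $P_0,P_1,\ldots$, and fix minor systems $A_0,A_1,\ldots$ with distinct orders in $P_0$. A \emph{marker of colour $c$} in a partial system is a subsystem isomorphic to $A_c$. A \emph{labelling} of a finite partial system is a map $\lambda$ from its set of markers onto a finite coloured structure, the \emph{label structure}, that sends markers of colour $c$ to elements of colour $c$. Subsystems inherit labellings by restriction. An isomorphism $f$ between labelled systems $(B,\lambda)$ and $(B',\lambda')$ is a \emph{labelled isomorphism} if $\lambda(A)\mapsto\lambda'(f(A))$ is a well-defined isomorphism of their label structures.

We first construct one class of labelled systems, independent of $M$, in which the blocks determine the labelling.

\begin{lemma}\label{L:class}
There is a class $\fK$ of finite labelled systems, closed under labelled isomorphism, such that
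\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $\fK$ is closed under subsystems and contains all labelled minor systems;
\item every isomorphism between the underlying systems of members of $\fK$ is a labelled isomorphism; and
\item if all subsystems of a finite labelled partial system $U$ are in $\fK$, then for some $n\geq1$ there is a $P_n$-completion of $U$ that has the same markers as $U$ and, with the same labelling, is in $\fK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fK_0$ consist of all labelled minor systems. A minor system has no marker other than possibly itself, so $\fK_0$ satisfies (K1) and (K2). List the countably many isomorphism types of finite labelled partial systems as $U_1,U_2,\ldots$, with each type occurring infinitely often. If some subsystem of $U_n$ is not in $\fK_{n-1}$, put $\fK_n=\fK_{n-1}$. Otherwise take a $P_n$-completion $D_n$ of $U_n$. Since $D_n$ is major and $P_n\cap P_0=\emptyset$, Lemma~\ref{L:rigid}(b) shows that $D_n$ has the same markers as $U_n$. Give it the same labelling, and form $\fK_n$ by adding its labelled isomorphism class to $\fK_{n-1}$.

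All proper subsystems of $D_n$ are in $\fK_{n-1}$, so (K1) is preserved. So is (K2), because $D_n$ is rigid and $\nu(D_n)\in P_n$ distinguishes it from the earlier major systems. Let $\fK=\bigcup_n\fK_n$. If all the subsystems of $U$ are in $\fK$, then they are all in some $\fK_n$, and $U$ is completed at a later step. This gives (K3).
\end{proof}

Call $U$ \emph{legal} if it satisfies the hypothesis of (K3). Fix a countable homogeneous coloured structure $M$, and let $\fK(M)$ consist of the members of $\fK$ whose label structure is a substructure of $M$. Call an embedding \emph{exact} if it takes each marker to a marker labelled by the same element of $M$.

With respect to exact embeddings, $\fK(M)$ has countably many isomorphism types and is closed under substructures. Suppose that $B_1,B_2\in\fK(M)$ intersect in a common labelled subsystem, possibly empty. Then $B_1\cup B_2$ is a partial system. By~\eqref{E:pairs}, each of its subsystems of order at least $t$ lies in $B_1$ or $B_2$. So it is legal, and (K3) provides an amalgam. Let $(S,\lambda)$ be the limit of $\fK(M)$, and define $S(M)=S$. Thus $\lambda$ maps the markers of $S$ onto $M$. Applying (K3) to partial systems with no blocks shows that $S$ is infinite. Also by (K3), we have the following extension property.
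\begin{enumerate}[label=(E)]
\item If a finite subsystem $B$ of $S$ is a labelled subsystem of a legal partial system $U$ with labels in $M$, then there is an exact embedding of $U$ in $S$ that fixes $B$ pointwise.
\end{enumerate}

The next lemma will be used for both (ii) and (iii).

\begin{lemma}\label{L:link}
Let $C$ be a finite subsystem of $S$ with disjoint subsystems $X$ and $Y$, and let $f,f':X\to S$ be exact embeddings. Then there are exact embeddings $e_1,e_2,e_3,e_4:C\to S$ such that
\[e_1|_X=f,\qquad e_1|_Y=e_2|_Y,\qquad e_2|_X=e_3|_X,\qquad e_3|_Y=e_4|_Y,\qquad e_4|_X=f'.\]
\end{lemma}

\begin{proof}
Let $B$ be a finite subsystem containing $f(X)\cup f'(X)$. Form $U$ from $B$ and four labelled copies $C_1,\ldots,C_4$ of $C$ by making only the identifications prescribed in the statement. Any two of these five pieces meet in a common labelled subsystem, so $U$ is a partial system.

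The set of pieces containing a given point is a singleton, or a pair $\{C_i,C_{i+1}\}$, or a subset of $\{B,C_1,C_4\}$ containing $B$. We claim that any pairwise intersecting family of such sets has a common element. This is clear if the family includes a singleton, if all its members contain $B$, or if none does. Otherwise it includes exactly one of the pairs $\{C_i,C_{i+1}\}$, and by symmetry we may take this to be $\{C_1,C_2\}$. Then all its members contain $C_1$, as required.

By~\eqref{E:pairs}, each subsystem of $U$ of order at least $t$ therefore lies in one piece. So $U$ is labelled and legal, and the result follows from (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:universal}]
Let $f:B\to B'$ be an isomorphism between finite subsystems of $S$. By (K2) it induces an isomorphism of label structures, which extends to some $\alpha\in\Aut(M)$. Now $(S,\alpha\lambda)$ is also a limit of $\fK(M)$, and $f$ is exact from $(B,\alpha\lambda)$ to $(B',\lambda)$. Hence $f$ extends to some $g\in\Aut(S)$ with
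\begin{equation}\label{E:induced}
\lambda(g(A))=\alpha(\lambda(A))\quad\text{for every marker }A.
\end{equation}
So $S$ is homogeneous. Taking $B$ empty shows that each $\alpha\in\Aut(M)$ satisfies~\eqref{E:induced} for some $g$.

\smallskip\noindent\textbf{Part (i).}
By (K2), a member of $\fK$ has its underlying system in the age of $S(M)$ exactly when its label structure is in the age of $M$. Any labelled disjoint union of markers is legal, so by (K3) every finite coloured structure is the label structure of a member of $\fK$. Thus the age of $S(M)$ is contained in that of $S(M')$ if and only if the age of $M$ is contained in that of $M'$. This gives (i).

\smallskip\noindent\textbf{Part (ii).}
Represent a marker of colour $c$ by any tuple that gives an embedding of $A_c$ onto it. These tuples form a definable set, which $\lambda$ maps onto the elements of $M$ of colour $c$. We must define equality and the types of tuples.

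Use (K3) to fix a completion $D_c^=$ of two disjoint markers of colour $c$ with the same label. Write $A\sim A'$ if some embedding of $D_c^=$ in $S$ takes its two markers to $A$ and $A'$, in either order. This is a first-order condition, and it implies $\lambda(A)=\lambda(A')$ by (K2). Conversely, suppose that $\lambda(A)=\lambda(A')$. By (E), $S$ contains a copy $C$ of $D_c^=$ whose markers $X,Y$ both have this label. Apply Lemma~\ref{L:link} with isomorphisms $f:X\to A$ and $f':X\to A'$. We obtain
\[A\sim e_1(Y)\sim e_2(X)\sim e_3(Y)\sim A'.\]
So two markers have the same label if and only if they are joined by four steps of $\sim$.

For each isomorphism type $\tau$ of $r$-tuple, fix a completion $D_\tau\in\fK$ of $r$ disjoint markers whose labels, in order, have type $\tau$. By (K2) and (E), the labels of $r$ markers of $S$ have type $\tau$ if and only if they equal, in order, the labels of the markers in some embedded copy of $D_\tau$. This is again first-order. None of these formulas depends on $M$.

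\smallskip\noindent\textbf{Part (iii).}
Let $g\in\Aut(S)$. Applying (K2) to the restrictions of $g$ to finite subsystems shows that~\eqref{E:induced} defines an automorphism $\alpha=\pi(g)$ of $M$. The homomorphism $\pi$ is continuous because markers are finite. We have seen that it is surjective, so it is open by the open mapping theorem for Polish groups. Its kernel is $\Aut(S,\lambda)$, which is transitive on points and hence nontrivial.

Let $N$ be a closed normal subgroup of $\Aut(S)$ containing an element $g$ that moves a point $p$. Let $h\in\ker\pi$ and let $B$ be a finite subsystem of $S$. It suffices to find an element of $N$ that agrees with $h$ on $B$.

The disjoint union of $\{p\}$ and $s+1$ exact copies of $B$ is legal. Take a completion $D$ of it as in (K3), and use (E) to realise $D$ as a labelled subsystem of $S$ with $p$ in its given position. Since $D$ is rigid and $g$ moves $p$, we have $g(D)\neq D$. So $D\cap g(D)$ is a proper subsystem of $D$. By Lemma~\ref{L:rigid}(b) and~\eqref{E:pairs}, it misses one of the copies of $B$, say $X$. It follows that $X\cap g(X)=\emptyset$.

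Apply Lemma~\ref{L:link} with $Y=g(X)$, a finite subsystem $C\supseteq X\cup Y$, an exact isomorphism $f:X\to B$, and $f'=hf$. Extend each $e_i$ to an automorphism of $S$ and put $g_i=e_ige_i^{-1}\in N$. For $x\in X$, applying $g_1$, $g_2^{-1}$, $g_3$ and $g_4^{-1}$ in turn gives
\[f(x)=e_1(x)\ \mapsto\ e_1g(x)=e_2g(x)\ \mapsto\ e_2(x)=e_3(x)\ \mapsto\ e_3g(x)=e_4g(x)\ \mapsto\ e_4(x)=hf(x).\]
Hence $g_4^{-1}g_3g_2^{-1}g_1$ agrees with $h$ on $B$.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{T:discrete}}\label{S:stages}

Fix a countable torsion-free group $H$. Let $G=H*F_2$, where $F_2$ is free on $a$ and $b$. We will build a system and an action of $G$ together, representing $a$ and $b$ by finite partial maps.

Call a finite closed set \emph{essential} if it is not a minor subsystem. Consider a countable partial system $X$ on whose points $H$ acts freely by automorphisms, together with isomorphisms $a$ and $b$ between finite closed subsets of $X$. The stabiliser in $H$ of a nonempty finite set is finite, and hence trivial. So $H$ acts freely on essential sets. Define a multigraph $\Gamma$ whose vertices are the $H$-orbits $[Y]$ of essential sets $Y$. For each $c\in\{a,b\}$ and each essential $Y\subseteq\dom c$, it has an edge from $[Y]$ to $[cY]$. We say that $Y$ lies in the component containing $[Y]$. We call $(X,a,b)$ a \emph{stage} if the following hold.
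\begin{enumerate}[label=(S\arabic*)]
\item Every finite subset of $X$ lies in a finite closed set.
\item $\Gamma$ is a forest. In particular, it has no loops or parallel edges.
\item Major subsystems of $X$ are rigid, and isomorphic major subsystems lie in the same component of $\Gamma$. Infinitely many elements of $\Omega$ are not of the form $\nu(W)$ for a major subsystem $W$ of $X$.
\item No positive power of $a$ fixes a point.
\end{enumerate}
As $a$ is finite, (S4) implies that all large powers of $a$ have empty domain. One stage \emph{extends} another if it contains its points and blocks and extends its $H$-action and its two maps.

A word in $a^{\pm1}$, $b^{\pm1}$ and elements of $H$ defines a partial map on $X$. A \emph{move} is the restriction of such a map to a finite closed set on which it is defined. Moves are isomorphisms between closed sets.

\begin{lemma}\label{L:moves}
In a stage, a word that maps an essential set onto itself represents the identity of $G$. Consequently there is exactly one move from a given essential set to any essential set in the same component of $\Gamma$.
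\end{lemma}

\begin{proof}
Reducing a word can only enlarge its domain, so assume that the word is in normal form. It traces a closed walk in $\Gamma$, with one edge for each letter $a^{\pm1}$ or $b^{\pm1}$. Immediately retracing an edge would require a subword $c^{-1}hc$, with $c\in\{a^{\pm1},b^{\pm1}\}$, in which $h\in H$ stabilises an essential set. Then $h=1$, contrary to normal form. By (S2), the walk therefore has length zero. So the word lies in $H$, and hence is trivial. This gives uniqueness of moves, and a path in $\Gamma$ gives existence.
\end{proof}

We now give three ways to extend a stage. The first enlarges the domain of a generator. Let $c\in\{a^{\pm1},b^{\pm1}\}$ and let $C$ be a finite closed set containing $\dom c$. Extend $c$ to an isomorphism from $C$ onto a copy $C'$ with $C'\cap X=\ran c$, where $\ran c$ denotes the old range. For each $h\in H$ attach a copy $hC'$ to $X$ along $h(\ran c)$, taking $1C'=C'$ and making the sets $hC'\setminus X$ pairwise disjoint. Let $H$ permute these copies in the natural way. We call the result $X^+$ the \emph{free extension of $c$ to $C$}.

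\begin{lemma}\label{L:extend}
A free extension of a stage is a stage, and closed subsets of $X$ remain closed in it. If $C$ contains the old range of $c$, then $C\cup C'$ is closed in $X^+$.
\end{lemma}

\begin{proof}
The gluing is along sets that are closed on both sides. So $X^+$ is a partial system in which $X$ and each $hC'$ are closed, and $H$ acts freely on it. Suppose that $I\subseteq H$ is finite and that $Y$ is a finite closed subset of $X$ containing $hC'\cap X$ for all $h\in I$. Then $Y\cup\bigcup_{h\in I}hC'$ is closed. Indeed, a block that meets it in at least $t$ points either lies in some $hC'$ with $h\in I$ or has those points in $Y$. This proves (S1) and the last assertion.

The new edges of $\Gamma$ join $[Y]$ to $[cY]$ for the essential sets $Y\subseteq C$ that are not contained in the old domain of $c$. Each such $cY$ meets $C'\setminus X$. So the vertices $[cY]$ are new and pairwise distinct, and each is a leaf. Hence (S2) holds.

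By~\eqref{E:pairs}, a major subsystem not contained in $X$ lies in some $hC'$. It is then the image under a move of a major subsystem of $C$, and (S3) follows. Finally, each point added to $\dom c$ is sent outside the new domain of $c$, so (S4) is preserved.
\end{proof}

The second operation realises an isomorphism between minor subsystems. We do this along a route that no essential set can follow.

\begin{lemma}\label{L:connect}
Let $\varphi:B\to B'$ be an isomorphism between minor subsystems in a stage $(X,a,b)$. Then $\varphi$ is a move in some extension of this stage.
\end{lemma}

\begin{proof}
Choose $\ell\geq1$ such that $a^\ell$ has empty domain, and let $m=2\ell$. Let $C_0$ be a finite closed set containing $B\cup B'\cup\dom a\cup\ran a$. For $i=1,\ldots,2m$ in turn, freely extend $a$ to $C_0\cup\cdots\cup C_{i-1}$ and put $C_i=a^iC_0$. These unions are closed by Lemma~\ref{L:extend}. By induction, each block contained in such a union lies in some $C_j$, and each added block lies in some $hC_j$ with $h\in H$. Moreover $hC_j\cap C_i\subseteq X$ for $h\neq1$. So any block through a point of $C_i\setminus X$ lies in some $C_j$.

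The extended map $a$ sends a point into $X$ only if that point was in its original domain. Thus $C_i\cap X=\emptyset$ for $i\geq\ell$. As $a$ is injective, it follows that $C_i\cap C_j=\emptyset$ whenever $|i-j|\geq\ell$. Hence $X$, $C_m$ and $C_{2m}$ are pairwise disjoint, and no block meets two of them. In particular,
\[\dom b\ \cup\ a^mB\ \cup\ a^{2m}B'\]
is closed. Freely extend $b$ to this set, and put $B_0=ba^mB$ and $B_*=ba^{2m}B'$. These two subsystems are disjoint from each other and from $\dom a\cup\ran a$, and any block that meets one of them is contained in it.

Choose $L\geq2$ such that $a^L$ has empty domain in the current stage. Add new disjoint copies $B_1,\ldots,B_{L-1}$ of $B$, together with disjoint $H$-translates of them, and put $B_L=B_*$. Extend $a$ by isomorphisms $B_i\to B_{i+1}$ for $0\leq i<L$, chosen so that their composite is $ba^{2m}\varphi a^{-m}b^{-1}$. Then $a$ is still an isomorphism between finite closed sets, and $a^{-2m}b^{-1}a^Lba^m$ induces $\varphi$. Conditions (S1) and (S4) are clear, and (S3) holds because no major subsystem has been added. By the choice of $L$, the domain of $a^L$ is now exactly $B_0$.

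It remains to prove (S2). Suppose that an essential set $Z$ meets $B_1\cup\cdots\cup B_{L-1}$. Then $Z$ lies in neither the domain nor the range of $b$, and no translate $hZ$ with $h\neq1$ lies in the domain or range of either generator. So the only possible edges at $[Z]$ are those given by $a^{-1}Z\mapsto Z$ and $Z\mapsto aZ$, and a cycle through $[Z]$ must use both.

Any cycle uses a new edge, given by $Y\mapsto aY$ for an essential set $Y$ meeting some $B_i$ with $0\leq i<L$. Following the cycle in both directions from this edge, we find an essential set $a^{-i}Y$ contained in the domain of $a^L$. But closed subsets of $B_0$ are minor subsystems. This contradiction proves (S2).
\end{proof}

The third operation completes all finite closed sets simultaneously.

\begin{lemma}\label{L:complete}
Every stage $(X,a,b)$ has an extension whose underlying partial system is a locally finite system.
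\end{lemma}

\begin{proof}
By (S3), we may assign pairwise disjoint infinite subsets of $\Omega$ to the components of $\Gamma$ so that they avoid all values $\nu(W)$ for major $W\subseteq X$, and so that infinitely many further elements of $\Omega$ remain unused.

By induction on $|Y|$ we construct a finite system $\wh Y$ for each finite closed $Y\subseteq X$, and an isomorphism $\wh w:\wh Y\to\wh Z$ extending each move $w:Y\to Z$. Each point $x$ will have a finite closed \emph{support} $\supp(x)\subseteq X$, with $\supp(x)=\{x\}$ for $x\in X$. We require that $Y$ is embedded in $\wh Y$, that
\begin{equation}\label{E:support}
x\in\wh Y\quad\text{if and only if}\quad\supp(x)\subseteq Y,
\end{equation}
that $\wh Z$ is a subsystem of $\wh Y$ when $Z\subseteq Y$, and that $w\mapsto\wh w$ respects composition and restriction. Note that~\eqref{E:support} implies $\wh Y\cap\wh Z=\wh{Y\cap Z}$.

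If $Y$ is a subsystem, put $\wh Y=Y$ and $\wh w=w$. Otherwise $Y$ is essential. Let $U_Y$ be the union of the systems $\wh Z$ over the closed proper subsets $Z$ of $Y$. Any two of these meet in a common subsystem, so $U_Y$ is a partial system. It contains the points and blocks of $Y$, since each of these is a closed proper subset. By induction, each move $Y\to Y'$ induces an isomorphism $U_Y\to U_{Y'}$.

In each component of $\Gamma$ consisting of non-subsystems of the size under consideration, choose one set $Y$. Let $\wh Y$ be a $P$-completion of $U_Y$, where $P$ is the set assigned to the component. For each other set $Y'$ in the component, transport this completion to $U_{Y'}$ along the unique move $Y\to Y'$ given by Lemma~\ref{L:moves}. For every $Y'$ in the component, including $Y$, take the points of $\wh{Y'}\setminus U_{Y'}$ to be new and give them support $Y'$. Each move within the component extends by composing a transport map with the inverse of another. Uniqueness of moves ensures that composition is respected. This completes the induction.

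By (S1), the systems $\wh Y$ form a directed family. Their union $\wh X$ is a locally finite system containing $X$. The maps $\wh w$ give an action of $H$ on $\wh X$ and extend $a$ and $b$ to $\wh{\dom a}$ and $\wh{\dom b}$. They also respect supports. A new point has essential support, so by Lemma~\ref{L:moves} it is fixed by no nontrivial element of $H$ and by no positive power of $a$. Thus $H$ acts freely, and (S1) and (S4) hold.

The essential sets of $\wh X$ are its major subsystems. We claim that these are exactly the systems $\wh Y$ with $Y$ essential in $X$. Certainly each such $\wh Y$ is major. For the converse, consider a $t$-set $T\subseteq\wh X$, and let $Z(T)$ be the least closed subset of $X$ containing the supports of its points. If $Z(T)$ is a subsystem, then the block through $T$ is a block of $X$. If not, then by minimality $T$ lies in no block of $U_{Z(T)}$. In this case Lemma~\ref{L:rigid}(a) shows that the block through $T$ contains a new point with support $Z(T)$.

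Now let $W$ be a major subsystem of $\wh X$. If $W\subseteq X$, then the preceding paragraph shows that $W$ is a subsystem of $X$, and $W=\wh W$. Otherwise choose a new point $x\in W$ whose support $Y$ is maximal under inclusion. Given $y\in W$, take a $t$-set $T\subseteq W$ containing $x$ and $y$. Then $Z(T)$ contains $Y$ and so is not a subsystem. Hence $W$ has a new point with support $Z(T)$, and maximality gives $Z(T)=Y$. Therefore $W\subseteq\wh Y$. Since $W$ is major and $x\notin U_Y$, Lemma~\ref{L:rigid}(b) gives $W=\wh Y$. This proves the claim.

It follows that $Y\mapsto\wh Y$ induces an isomorphism from the old graph $\Gamma$ to the new one, so (S2) holds. The new major subsystems are rigid. The value of $\nu$ distinguishes each of them from the old ones and from those in other components. So (S3) holds too.
\end{proof}

\section{Proofs of Theorem~\ref{T:discrete} and Corollary~\ref{C:borel}}\label{S:discrete}

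\begin{proof}[Proof of Theorem~\ref{T:discrete}]
Begin with the stage in which $X=H$ has no blocks, $H$ acts by left multiplication, and $a$ and $b$ are empty. Each stage has countably many points and countably many isomorphisms between minor subsystems. By Lemmas~\ref{L:extend}, \ref{L:connect} and~\ref{L:complete}, we can therefore build an increasing sequence of stages in which
\begin{itemize}
\item every point eventually enters the domains and ranges of $a$ and $b$;
\item every isomorphism between minor subsystems eventually becomes a move; and
\item infinitely many of the underlying partial systems are locally finite systems.
\end{itemize}
The union $S$ is a countable locally finite system on which $G$ acts by automorphisms. It is infinite by (S4).

Let $\varphi$ be an isomorphism between finite subsystems of $S$. If they are minor, then $\varphi$ is induced by an element of $G$ by construction. If they are major, then by (S3) some move takes the first to the second, and this move equals $\varphi$ by rigidity. So every such $\varphi$ is induced by an element of $G$, and $S$ is homogeneous.

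Since $S$ is infinite and locally finite, it has a major subsystem $W$. Any word is defined on $W$ at some stage, so the stabiliser of $W$ in $G$ is trivial by Lemma~\ref{L:moves}. In particular, $G$ acts faithfully. Let $\alpha\in\Aut(S)$. For each finite subsystem $W'\supseteq W$, some $g_{W'}\in G$ agrees with $\alpha$ on $W'$. These elements all agree on $W$, so they are all equal, and hence $\alpha\in G$. Thus $\Aut(S)=G$. This group is discrete because the finite set $W$ has trivial stabiliser.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:borel} from Theorem~\ref{T:discrete}]
Paolini and Shelah~\cite{PS} proved that isomorphism of countable graphs is Borel reducible to isomorphism of countable torsion-free abelian groups. Given such a group $A$, let $S_A$ be the system constructed above for $H=A\oplus\Q$. Each choice in that construction can be made by taking the first suitable finite object in a fixed enumeration, and infinite subsets of $\Omega$ can be partitioned by a fixed rule. With these conventions, $A\mapsto S_A$ is Borel.

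By the Kurosh subgroup theorem, the maximal noncyclic abelian subgroups of $H*F_2$ are the conjugates of $H$. So $\Aut(S_A)$ determines $A\oplus\Q$ up to isomorphism. This in turn determines $A$, because it determines the reduced part of $A$ and the rank of its divisible part. Hence $\Aut(S_A)\cong\Aut(S_{A'})$ if and only if $A\cong A'$. The groups are discrete, so abstract and topological isomorphism agree. The final assertion holds because isomorphism of countable graphs is not Borel~\cite{FS}.
\end{proof}

\section{Proof of Lemma~\ref{L:key}}\label{S:key}

In a partial system, call a $t$-set \emph{covered} if it lies in a block. The \emph{degree} of a $(t-1)$-set is the number of covered $t$-sets containing it. We use the following consequence of the minimum degree theorem of Glock, K\"uhn, Lo and Osthus~\cite[Theorem~1.4]{GKLO}; see also Keevash~\cite{Keevash}. It is obtained by applying that theorem to the hypergraph of uncovered $t$-sets, which satisfies the divisibility conditions when the order is admissible.

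\begin{theorem}[\cite{GKLO,Keevash}]\label{T:GKLO}
There is a constant $\gamma=\gamma(t,k)>0$ such that the following holds for all sufficiently large admissible $v$. Any partial system of order $v$ in which every $(t-1)$-set has degree at most $\gamma v$ can be completed to a system on the same points.
\end{theorem}

Theorem~\ref{T:GKLO} gives no control over subsystems. Before applying it, we will colour the points and cover the monochromatic $t$-sets by random blocks. Every large set contains many monochromatic $t$-sets, so these blocks alone will prevent it from being closed. The random greedy covering that we use is of a standard kind, found in both~\cite{GKLO} and~\cite{Keevash}.

\begin{proof}[Proof of Lemma~\ref{L:key}]
Let $\eta=\min\{\gamma,1/(40k2^k)\}$ and fix an integer $q\geq32kt(2k)^t/\eta$. As $t\geq2$, there is an integer $n_0\geq2k^2$ such that
\begin{equation}\label{E:many}
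\binom{\lceil n/q\rceil}{t}-k2^kn\geq11n\qquad\text{for all }n\geq n_0.
\end{equation}
Put $s=3n_0$. These constants depend only on $t$ and $k$. In what follows $u$ is fixed and $v\to\infty$.

Colour the points of $V$ with $q$ colours so that each colour is used at most $2v/q$ times and all points of $U$ have the same colour. Let $\cL$ be the set of monochromatic $t$-sets that are not covered in $V$.

We process the sets $T\in\cL$ in a fixed order, stopping if some degree exceeds $\eta v$. For each $T$ we add a block $Q_T=T\cup\{x_1,\ldots,x_{k-t}\}$. Here $(x_1,\ldots,x_{k-t})$ is chosen uniformly from the tuples of distinct points outside $U\cup T$ for which no $t$-subset of $Q_T$ other than $T$ is monochromatic or already covered. This rule ensures that $T$ is still uncovered when it is reached, and that we always have a partial system.

If the $x_i$ are selected one at a time, then each must avoid at most
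\[u+k+2^k(\eta v+2v/q)\leq v/(10k)\]
points. So there are at least $\frac9{10}v^{k-t}$ permitted tuples. Consequently, conditional on any earlier choices, for each $j$-set $J$ disjoint from $T$ and each set $W$ of points,
\begin{equation}\label{E:prob}
\Pr(J\subseteq Q_T)\leq2\left(\frac kv\right)^j\qquad\text{and}\qquad\Pr(Q_T\subseteq W)\leq\frac{10|W|}{9v}.
\end{equation}
We show that, with probability tending to $1$, the following all hold.
\begin{enumerate}[label=(\Alph*)]
\item All of $\cL$ is processed, and all degrees remain at most $\eta v$.
\item The sets $Q_T\setminus T$ with $T\in\cL$ and $T\subseteq U$ are pairwise disjoint.
\item If $n=|W\setminus U|\geq n_0$ and $|W|\leq\min\{3n,3v/5\}$, then there is some $T\in\cL$ with $T\subseteq W$ and $Q_T\nsubseteq W$.
\end{enumerate}

For (A), fix a $(t-1)$-set $R$ and let $N_R$ be the number of added blocks containing it. For $0\leq j<t$, at most $2^tv^j\cdot2v/q$ members $T$ of $\cL$ have $|R\setminus T|=j$. Indeed, we may choose $T\cap R$, then $j$ further points, and then a last point of the same colour. So the bounds in~\eqref{E:prob} for the events $R\subseteq Q_T$ sum to at most $4t(2k)^tv/q\leq\eta v/(8k)$. Successive conditioning gives $\mathbb E(2^{N_R})\leq e^{\eta v/(8k)}$, and Markov's inequality gives
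\[\Pr\big(N_R\geq\eta v/(2k)\big)\leq e^{-\eta v/(5k)}.\]
The degree of $R$ is at most $u+k^2+kN_R$. A union bound over $R$ now proves (A).

By~\eqref{E:prob}, the probability that two of the sets in (B) meet is at most $2k^2u^{2t}/v$.

For (C), fix a set $W$ as described there. Some colour occurs on at least $\lceil n/q\rceil$ points of $W\setminus U$. At most $kn$ blocks of $V$ meet $W\setminus U$, and each covers fewer than $2^k$ sets of size $t$. So $W$ contains at least $11n$ members of $\cL$ by~\eqref{E:many}. The second bound in~\eqref{E:prob} is at most $\min\{4n/v,2/3\}$. Hence the probability that all these members receive blocks inside $W$ is at most $(4n/v)^{n+1}(2/3)^{9n}$. For each $n$ there are at most $2^u(ev/n)^n$ choices for $W$. So the probability that (A) holds and (C) fails is at most
\[\frac{2^{u+2}}{v}\sum_{n\geq n_0}n\Big(4e\big(\tfrac23\big)^9\Big)^n,\]
which tends to $0$ because $4e(\frac23)^9<\frac13$.

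Fix an outcome satisfying (A), (B) and (C), and use Theorem~\ref{T:GKLO} to complete it to a system $D$. Every $t$-subset of $U$ is covered in $V$ or belongs to $\cL$. So a block of $D$ meeting $U$ in at least $t$ points is a block of $V$ or is some $Q_T$ with $T\subseteq U$. This has two consequences. First, every block contained in $U$ is a block of $V$. Second, by (B), each point outside $U$ lies in at most $k+1$ blocks that meet $U$ in at least $t$ points.

Suppose for a contradiction that $W$ is a proper subsystem of $D$ with $|W|>s$ and $W\nsubseteq U$. Let $n=|W\setminus U|$. We bound $|W|$ in two ways, each time using the fact that the blocks through a $(t-1)$-set partition the remaining points into parts of size $k-t+1\geq2$.

First take a point $x\notin W$ and a $(t-2)$-set $R\subseteq W$. Since $W$ is closed, each part determined by $R\cup\{x\}$ contains at most one point of $W$. Thus $|W|\leq v/2+t\leq3v/5$.

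Next we claim that $|W\cap U|\leq n+2k^2$. We may assume that there is a $(t-2)$-set $R\subseteq W\cap U$. Take $x\in W\setminus U$ and consider the parts of $W$ determined by $R\cup\{x\}$. At most $k+1$ of them contain two or more points of $U$. Each other part has at least as many points outside $U$ as inside. So $|W\cap U|\leq n+(t-2)+(k+1)(k-1)$, which proves the claim.

Thus $3n_0<|W|\leq2n+2k^2\leq2n+n_0$. It follows that $n>n_0$ and $|W|\leq3n$. By (C), $W$ contains a set $T\in\cL$ but not the block $Q_T$. This contradicts the assumption that $W$ is a subsystem.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:universal} shows that any classification of homogeneous locally finite Steiner systems, short of a classification of all homogeneous structures, must impose a further hypothesis. A natural one is \emph{uniform} local finiteness, meaning that the order of the subsystem generated by $n$ points is bounded by a function of $n$. The infinite projective and affine triple systems have this property. The systems constructed here do not. In the proof of Lemma~\ref{L:rigid}, any $s+1$ points that do not all lie in $U^+$ generate $D$, and we use such completions of unbounded order. Our methods therefore leave the following open.

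\begin{question}
Is every countably infinite homogeneous uniformly locally finite Steiner triple system projective or affine?
\end{question}

We have made no attempt to optimise the constant in Theorem~\ref{T:embed}. The smallest conceivable value is $s=k$, which would mean that every new proper subsystem is a block or has fewer than $t$ points. For triple systems, Horsley and Webb~\cite{HW} achieve this when the order of the completion is not prescribed. Our argument does not reach this value, because a set of bounded size need contain no monochromatic $t$-set.

\end{document}
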